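\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}

\title[Bounded harmonic functions in negative curvature]{Bounded harmonic functions in pinched negative curvature need not separate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

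\begin{document}

\begin{abstract}
In every dimension $n\geq5$ we construct a complete, simply connected manifold of pinched negative curvature with a nonzero tangent vector that annihilates all bounded and all positive harmonic functions. These functions therefore do not give coordinates, even locally. We also construct such a manifold in which two distinct points have the same harmonic measure at infinity. The proof combines the method of Pli\'s and Miller from the theory of unique continuation with a negatively curved warped product that focuses Brownian motion.
\end{abstract}

\maketitle

\section{Introduction}

In its function theory, a simply connected manifold of negative curvature is expected to resemble a bounded domain in Euclidean space. This point of view was put forward by Greene and Wu \cite{gw79}, who conjectured that negative curvature produces many bounded harmonic functions. When the curvature is pinched between negative constants, Anderson \cite{and} and Sullivan \cite{sul} solved the Dirichlet problem at infinity, and Anderson and Schoen \cite{as} identified the Martin boundary with the sphere at infinity; see also \cite{anc87}. Without a lower curvature bound the Dirichlet problem may be unsolvable \cite{anc94,bor}. We work only in the class where the whole theory is available.

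\begin{definition}
A \emph{pinched Hadamard manifold} is a complete, simply connected, smooth Riemannian manifold whose sectional curvatures lie between two negative constants.
\end{definition}

The theorems above describe all bounded harmonic functions on such a manifold, but they say little about their behavior near a given point. On a bounded Euclidean domain, bounded harmonic functions separate points and give coordinates. On any connected noncompact Riemannian manifold, harmonic functions with no growth restriction separate points and give local coordinates \cite{gw75}. The strong form of the expectation of Greene and Wu is that in negative curvature the bounded ones suffice. \emph{Our main result shows that this is false, even when the curvature is pinched.}

\begin{main}\label{main}
For every $n\geq5$ there are $n$-dimensional pinched Hadamard manifolds $X_1$ and $X_2$ with the following properties.
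\begin{enumerate}
\item[(a)] There is a nonzero tangent vector $v$ of $X_1$ such that $dH(v)=0$ for every harmonic function $H$ on $X_1$ that is bounded or positive.
\item[(b)] There are points $p_1\neq p_2$ of $X_2$ such that $H(p_1)=H(p_2)$ for every harmonic function $H$ on $X_2$ that is bounded or positive.
\end{enumerate}
Both manifolds have uniformly negative curvature operator, and every covariant derivative of their curvature tensors is bounded.
\end{main}

\begin{remark}
There are no such examples for $n=2$, because a pinched Hadamard surface is conformal to the unit disk. We do not settle the dimensions $n=3$ and $n=4$. The ratio of the curvature bounds in our examples is large, and we make no attempt to estimate it.
\end{remark}

\subsection{The Harmonic Measure Map.}
Let $\omega_p$ be the exit distribution on $\partial X$ of Brownian motion started at $p\in X$. Fix $o\in X$ and let $K(p,\xi)=(d\omega_p/d\omega_o)(\xi)$ be the Poisson kernel. The map $p\mapsto\omega_p$ has been used to pull back natural structures from the space of measures. Itoh and Shishido \cite{is} studied the Fisher form
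\[
v\longmapsto\int_{\partial X}\big(d\log K(\cdot,\xi)(v)\big)^2\,d\omega_p(\xi),\qquad v\in T_pX.
\]
Recently Fox \cite{fox} proved rigidity theorems for the pullback $\delta_\omega$ of the Hilbert projective metric. Its infinitesimal form is the \emph{width seminorm}, the oscillation in $\xi$ of $d\log K(\cdot,\xi)(v)$. In that work $\delta_\omega$ is only known to be a pseudodistance, and it is noted that the width seminorm may a priori be degenerate. Since each $K(\cdot,\xi)$ is a positive harmonic function, Theorem \ref{main} shows that these degeneracies occur.

\begin{corollary}
On $X_1$ the Fisher form and the width seminorm vanish on $v$. On $X_2$ we have $\omega_{p_1}=\omega_{p_2}$, so $\delta_\omega$ is not a distance.
\end{corollary}

Our construction does not produce cocompact examples, which leaves the following question.

\begin{quest}
Do bounded harmonic functions separate points on the universal cover of every closed negatively curved manifold?
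\end{quest}

\subsection{Unique Continuation at Infinity.}
Let $G$ be the Green function. The equality $\omega_{p_1}=\omega_{p_2}$ says that $G(p_1,\cdot)-G(p_2,\cdot)$ decays faster than $G(p_1,\cdot)$. In other words, both its Dirichlet and its Neumann data vanish at infinity. Theorem \ref{main} is therefore a failure of unique continuation, and the first step of the proof is to produce such a failure on a periodic end.

\begin{main}\label{endthm}
For every $n\geq5$ there is a complete metric of pinched negative curvature on $[3,\infty)\times\mathbb T^{n-1}$ that carries a nonzero integrable harmonic function and is expanding, in the sense that the first coordinate $r$ has bounded gradient and satisfies $\Delta r\geq c>0$.
\end{main}

The closest earlier constructions are those of Pli\'s \cite{plis} and Miller \cite{mil}; see also Filonov \cite{fil}. We take two ideas from them. A solution is passed along a sequence of waves of increasing frequency, which oscillate alternately in two directions. The error made at each exchange is then absorbed into the coefficients of the equation. In those constructions the coefficients are freely adjusted so that the old wave decays faster than the new one. Negative curvature removes this freedom, since it forces the cross sections of the end to expand in every direction.

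We use a different mechanism. Two warping functions $w_+$ and $w_-$ add the drift $\nabla\log(w_+w_-)$ to the Laplacian of the base. Negative curvature requires each of them to be convex, but their product need not have convex level sets. The drift can therefore focus onto the nodal planes of the old wave, where its positive and negative parts cancel.

\subsection{Outline of the Proof.}
Section \ref{sec:prel} collects the tools. In Section \ref{sec:end} we construct the focusing metric. We show that it damps one wave as much as we wish while letting a transverse wave through, and we deduce Theorem \ref{endthm}. In Section \ref{sec:main} we unroll the end and attach it to a tube around a codimension two subspace of hyperbolic space. We match the harmonic function on the end with the field of a dipole in the tube, and remove the remaining error by a small conformal change. This makes the dipole field integrable and proves Theorem \ref{main}(a). Splitting the dipole into two poles gives part (b).

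\section{Preliminaries}\label{sec:prel}

We use the maximum principle, Hopf's lemma, Harnack's inequality and the standard interior and boundary estimates for elliptic equations as in \cite{gt}. Our sign convention is $\Delta=\dv\nabla$.

\subsection{Integrable Potentials}
Let $X$ be a pinched Hadamard manifold. By \cite{and,sul,as}, the measure $\omega_o$ has full support in $\partial X$, and $K(\cdot,\xi)$ is a positive harmonic function depending continuously on $\xi$. Moreover, every positive harmonic function has the form $\int K(\cdot,\xi)\,d\nu(\xi)$ for a finite measure $\nu$.

\begin{lemma}\label{integrable}
Suppose that $u\in L^1(X)$ and that the distribution $\mathcal T=-\Delta u$ has compact support. Then $\langle\mathcal T,H\rangle=0$ for every harmonic function $H$ that is bounded or positive.
\end{lemma}

\begin{proof}
Let $H$ be bounded. Then $\nabla H$ is bounded \cite{cy}. Put $\chi_j=\chi(d(o,\cdot)-j)$, where $\chi$ is smooth, equal to $1$ on $(-\infty,0]$ and equal to $0$ on $[1,\infty)$. By Laplacian comparison, $\nabla\chi_j$ and $\Delta\chi_j$ are uniformly bounded for $j\geq 1$. For large $j$,
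\[
\langle\mathcal T,H\rangle=-\int u\,\big(2\langle\nabla\chi_j,\nabla H\rangle+H\Delta\chi_j\big),
\]
and the right side tends to zero.

It follows that the continuous function $\xi\mapsto\langle\mathcal T,K(\cdot,\xi)\rangle$ is orthogonal in $L^2(\omega_o)$ to all bounded functions. It therefore vanishes identically, which gives the statement for positive $H$.
\end{proof}

\subsection{Warped Products}\label{ssec:warp}
Let $w_i$ be positive functions on a manifold $(Y,g_Y)$, and consider the metric $g_Y+\sum w_i^2dy_i^2$. Write $e_i=w_i^{-1}\partial_{y_i}$. By the warped product formulas \cite{bo}, the curvature operator is block diagonal. Its blocks are the curvature operator of $Y$ on $\Lambda^2TY$, and
\[
-\frac{\Hess w_i}{w_i}\ \text{ on } TY\wedge e_i,\qquad
-\frac{\langle\nabla w_i,\nabla w_j\rangle}{w_iw_j}\ \text{ on } e_i\wedge e_j.
\]
Thus it is negative definite if that of $Y$ is, each $\Hess w_i$ is positive definite, and $\langle\nabla w_i,\nabla w_j\rangle>0$ for $i\neq j$. On functions independent of $y$, the Laplacian is
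\[
\cL=\Delta_Y+\langle\nabla\log W,\nabla\,\cdot\,\rangle,\qquad W=\prod w_i.
\]
This operator is symmetric with respect to $d\mu=W\,d\mathrm{vol}_Y$.

Call a smooth function of one variable \emph{admissible} if it and its first two derivatives are positive. Admissible germs $F_0$ at $a$ and $F_1$ at $b>a$ can be joined by an admissible function whenever
\begin{equation}\label{chord}
F_0'(a)<\frac{F_1(b)-F_0(a)}{b-a}<F_1'(b).
\end{equation}
Indeed, one only needs a positive second derivative with prescribed integral and first moment, and \eqref{chord} says that the required barycenter lies in $(a,b)$. In particular, if $F_1(b)<(b-a)F_1'(b)$, then $F_0$ can be joined to $MF_1$ for every sufficiently large constant $M$.

\subsection{Absorbing Errors into the Metric}
In dimension $n\geq3$, every positive definite conductivity comes from a metric. We use this in two ways.

\begin{lemma}\label{absorb}
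Suppose that $\Delta_gu=\dv_gE$ and that $\nabla u\neq0$ on the support of $E$. Set
\[
\mathsf K=\mathrm{Id}-\frac{E\otimes\nabla u+\nabla u\otimes E}{|\nabla u|^2}
+\frac{\langle E,\nabla u\rangle}{|\nabla u|^4}\,\nabla u\otimes\nabla u .
\]
If $\mathsf K$ is positive definite, then $u$ is harmonic for the metric
\[
g'=(\det\mathsf K)^{1/(n-2)}g(\mathsf K^{-1}\cdot,\cdot).
\]
This metric equals $g$ off the support of $E$. Given a positive lower bound for $|\nabla u|$ and a $C^3$ bound for $u$ on that support, $g'$ tends to $g$ in $C^2$ as $\|E\|_{C^2}\to0$.
\end{lemma}

\begin{proof}
We have $\Delta_{g'}u\;d\mathrm{vol}_{g'}=\dv_g(\mathsf K\nabla u)\,d\mathrm{vol}_g$ and $\mathsf K\nabla u=\nabla u-E$. The other claims follow from the formulas.
\end{proof}

The second way is the Liouville transformation. If $\gamma>0$ solves $\Delta_g\gamma=q\gamma$ and $\hat g=\gamma^{4/(n-2)}g$, then for every smooth $\psi$,
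\begin{equation}\label{liouville}
\Delta_{\hat g}\psi\;d\mathrm{vol}_{\hat g}
=\dv_g(\gamma^2\nabla\psi)\,d\mathrm{vol}_g
=\gamma\,(\Delta_g-q)(\gamma\psi)\,d\mathrm{vol}_g.
\end{equation}

\section{Theorem \ref{endthm}: An Integrable Harmonic Function on an Expanding End}\label{sec:end}

Fix $n\geq5$. The construction uses two large parameters $L$ and $A$, chosen in that order, and a small parameter $\eta$. Until these are fixed, the positive constants $c$ and $C$ do not depend on them.

\subsection{The Focusing Metric}
Using \eqref{chord}, choose a function $f$, admissible on $(0,\infty)$, with
\[
f=\sinh r\ \text{ on }[0,1],\qquad f(3)=5,\qquad f'(3)=3,\qquad f'<4.
\]
Put $t(r)=\int_8^r f^{-1}$, define $R$ by $t(R)=50$, and let $T=R-1$. Since $f(3)<2f'(3)$, we can modify $f$ on $(R,\infty)$ so that it stays admissible and
\[
f(r+T)=Nf(r)\qquad(r\geq3)
\]
for some integer $N\geq2$. This only requires joining $f$ at $R$ to $Nf(\cdot-T)$ at $R+2$. From now on $f$, $R$, $T$ and $N$ are fixed.

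The base of our warped product is
\[
Y=[3,\infty)\times\R^2,\qquad g_Y=dr^2+f(r)^2(dx_1^2+dx_2^2).
\]
It has negative curvature operator, and admissible functions of $r$ have positive definite Hessian on it. The map
\[
S(r,x_1,x_2)=(r+T,\;x_2/N,\;x_1/N)
\]
is an isometry of $Y$ onto $\{r\geq3+T\}$. Note that it exchanges the two horizontal directions.

Fix a smooth function $s(t)$ supported in $[1,49]$, with $0\leq s\leq1$ and $|s'|,|s''|\leq1$, which equals $1$ on $[5,45]$. For $L\geq1$, define on $\{7\leq r\leq R\}$
\[
m(x_1)=\sqrt{\cos^2x_1+L^{-2}},\qquad
\tau_\pm=t+\frac{s(t)}{20}\big(m(x_1)\pm\sin x_1\big).
\]

\begin{lemma}\label{quasi}
We have $\partial_t\tau_\pm\geq17/20$ and $\langle\nabla\tau_+,\nabla\tau_-\rangle>0$, and the form $\Hess\tau_\pm+8\,d\tau_\pm^2$ is positive definite. The same holds with $s$ replaced by $0$.
\end{lemma}

\begin{proof}
We have $|m'|\leq|\sin x_1|$ and $mm''+(m')^2=\sin^2x_1-\cos^2x_1$, so $m''\geq-1$. The functions $m\pm\sin x_1$ are therefore bounded by $3$, their derivatives are bounded by $2$, and their second derivatives are at least $-2$. Hence, for $\tau=\tau_\pm$,
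\[
\partial_t\tau\geq\tfrac{17}{20},\qquad|\partial_{x_1}\tau|\leq\tfrac1{10},\qquad D^2\tau(\xi,\xi)\geq-\tfrac14|\xi|^2,
\]
where $D^2$ and $|\cdot|$ are Euclidean in the coordinates $(t,x_1,x_2)$. In these coordinates $g_Y=f^2(dt^2+dx_1^2+dx_2^2)$, so the first two claims follow. Also $\partial_t\log f=f'(r)\in[3,4]$, and so
\begin{align*}
\Hess\tau(\xi,\xi)&=D^2\tau(\xi,\xi)-2f'\,dt(\xi)\,d\tau(\xi)+f'\,\partial_t\tau\,|\xi|^2\\
&\geq\big(\tfrac7{20}f'-\tfrac14\big)|\xi|^2-2f'\,d\tau(\xi)^2
\geq\tfrac45|\xi|^2-8\,d\tau(\xi)^2.\qedhere
\end{align*}
\end{proof}

Let $A\geq L+8$ be large and put $r_A=7+A^{-1/2}$. Define $\varphi$ by
\[
\varphi'(t)=Ae^{L(50-t)},\qquad e^{\varphi(t(r_A))}=2f(7).
\]
For $\tau\in\{t,\tau_+,\tau_-\}$ we have $\tau\leq50$, so Lemma \ref{quasi} gives
\begin{equation}\label{convex}
\Hess e^{\varphi(\tau)}=e^{\varphi}\varphi'\big(\Hess\tau+(\varphi'-L)\,d\tau^2\big)>0.
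\end{equation}
In particular $e^{\varphi(t(r))}$ is admissible. Choose an admissible function $w$ with
\[
w=f\ \text{ on }[3,7],\qquad w=e^{\varphi(t)}\ \text{ on }[r_A,R],\qquad w(r+T)=Mw(r),
\]
where $M\geq N$ is a large constant. On $[7,r_A]$, condition \eqref{chord} holds for large $A$, because the chord has slope $A^{1/2}f(7)$ while $w'(r_A)\geq A$. On $[R,R+2]$ it holds for large $M$.

On $\{3\leq r\leq3+T\}$, put $w_\pm=e^{\varphi(\tau_\pm)}$ for $8\leq r\leq R$ and $w_\pm=w$ otherwise. Extend these functions to $Y$ by $w_\pm\circ S=Mw_\pm$. By \eqref{convex}, Lemma \ref{quasi} and Subsection \ref{ssec:warp}, the metric
\begin{equation}\label{model}
g_Y+w_+^2dy_1^2+w_-^2dy_2^2+f^2\sum_{i=3}^{n-3}dy_i^2
\end{equation}
on $Y\times\R^{n-3}$ has negative curvature operator. Here $W=w_+w_-f^{n-5}$, and
\[
W\circ S=QW,\qquad Q=M^2N^{n-5}.
\]
Thus $\cL$ commutes with $S$.

We will solve Dirichlet problems on the slab $\Sigma=\{5\leq r\leq7+T\}$. There $W$ is independent of $x_2$, and it is even and $2\pi$-periodic in $x_1$. On $\{3\leq r\leq7\}$ and its image under $S$, the operator $\cL$ does not depend on $L$ or $A$. Finally, since $\cL r=2f'/f+\partial_r\log W$,
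\begin{equation}\label{drift}
\cL r\geq c\ \text{ on }Y,\qquad\cL r\geq cA\ \text{ on }\{r_A\leq r\leq R\}.
\end{equation}
All solutions below are periodic in $x_1$ and $x_2$, and integrals are taken over one period. Fix a cutoff $\chi(r)\geq0$ that vanishes near $r=5$ and equals $1$ for $r\geq6$.

\subsection{The Wave That Survives}
Let $b(r,x_1)$ be the solution on $\Sigma$, $2\pi$-periodic in $x_1$, of
\[
\cL b=N^2f^{-2}b,\qquad b|_{r=5}=1,\qquad b|_{r=7+T}=0.
\]
Then $0<b<1$ in the interior, and $P=b\sin(Nx_2)$ satisfies $\cL P=0$. On $\{3\leq r\leq7\}$ define
\[
V_1=Q\,P\circ S=B_1(r,x_2)\sin x_1,\qquad B_1(r,x_2)=Q\,b(r+T,x_2/N).
\]
Then $\cL B_1=f^{-2}B_1$. Let $B_0(r)$ solve the same equation with $B_0(3)=1$ and $B_0(7)=0$, and put $V_0=B_0\sin x_1$.

\begin{proposition}\label{survive}
The functions $V_0$ and $V_1$ are bounded in every $C^k$ norm on $\{5\leq r\leq7\}$, uniformly in $L$ and $A$. There is $d\in(0,1/2)$, independent of $L$ and $A$, such that $|\nabla V_i|\geq c$ on
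\[
D=\{7-2d\leq r\leq7-d\}.
\]
\end{proposition}

\begin{proof}
Put $\psi=\chi\cdot(7+T-r)$. Green's formula gives $\int b\,\cL\psi\,d\mu=\int\psi\,\cL b\,d\mu\geq0$. Hence $\int_{r\geq6}b\,\cL r\,d\mu\leq C$, and \eqref{drift} gives $\int_\Sigma b\,d\mu\leq C$.

For a lower bound, take $\psi=\chi_1e^{Nr}$, where $\chi_1(r)$ equals $1$ for $r\leq4+T$ and $0$ for $r\geq5+T$. Since $\partial_rb\leq0$ at $r=5$,
\[
\int_\Sigma b\,(\cL-N^2f^{-2})\psi\,d\mu=\int_{r=5}(\psi\,\partial_rb-\partial_r\psi)\,Wf^2\leq-c.
\]
The integrand on the left is nonnegative for $r\leq4+T$, because $f\geq1$ and $\cL r\geq0$. For $4+T\leq r\leq5+T$ it is at least $-Cb$. Thus $\int_{4+T\leq r\leq5+T}b\,d\mu\geq c$.

Since $S^*\mu=Q\mu$, the integral of $B_1$ over $\{4\leq r\leq5\}$ lies between $c$ and $C$. The positive function $B_1$ solves a fixed equation, has period $2\pi N$ in $x_2$, and vanishes at $r=7$. Harnack's inequality gives $c\leq B_1\leq C$ on $\{4\leq r\leq5\}$. The maximum principle and boundary estimates then give uniform $C^k$ bounds on $\{5\leq r\leq7\}$, together with $B_1\geq cB_0$ there. Consequently $-\partial_rB_i\geq c$ at $r=7$, for $i=0,1$.

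By the $C^2$ bounds, for small fixed $d$ both $-\partial_rB_i$ and $B_i$ have uniform positive lower bounds on $D$. The proposition follows from
\[
|\nabla V_i|^2\geq(\partial_rB_i)^2\sin^2x_1+f^{-2}B_i^2\cos^2x_1.\qedhere
\]
\end{proof}

\subsection{The Wave That Cancels}
For $i=0,1$, let $\wt V_i$ be the periodic solution on $\Sigma$ of
\[
\cL\wt V_i=0,\qquad\wt V_i|_{r=5}=V_i|_{r=5},\qquad\wt V_i|_{r=7+T}=0.
\]
It is odd and $2\pi$-periodic in $x_1$, so it vanishes for $x_1\in\pi\Z$. By the maximum principle $|\wt V_i|\leq C$, and $\wt V_i$ is positive in the interior of $\Pi=\Sigma\cap\{0\leq x_1\leq\pi\}$. The next proposition is the main step of the paper.

\begin{proposition}\label{cancel}
Let $\delta>0$. If $L$ is sufficiently large, and $A$ is sufficiently large depending on $L$, then
\[
\|\wt V_i-V_i\|_{C^5(D)}<\delta,\qquad\|Q\,\wt V_i\circ S\|_{C^5(D)}<\delta\qquad(i=0,1).
\]
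\end{proposition}

\begin{proof}
We drop the index $i$, and write $o(1)$ for quantities that tend to zero as $A\to\infty$ with $L$ fixed.

The extension of $V$ by zero past $r=7$ has the same boundary values on $\Sigma$ as $\wt V$. Dirichlet's principle therefore gives $\int_\Sigma|\nabla\wt V|^2d\mu\leq C$. Applying the Cauchy--Schwarz inequality along the $r$-lines, we get
\[
\int_{r=7}\wt V^2\,dx_1dx_2\leq C\sup_{x_1}\int_7^{7+T}\frac{dr}{Wf^2}=o(1).
\]
Here we used that $W\geq c$, and that $W\to\infty$ uniformly on $\{r\geq r_0\}$ for each $r_0>7$. On $\{5\leq r\leq7\}$, the function $\wt V-V$ is a uniformly bounded solution of a fixed equation whose boundary values tend to zero in $L^2$. Hence
\begin{equation}\label{near}
\|\wt V-V\|_{C^5(D)}+\|\wt V-V\|_{L^1(5\leq r\leq7)}=o(1).
\end{equation}
This proves the first inequality.

If $\psi\geq0$ is smooth on $\Pi$ and vanishes near $r=5$, then
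\begin{equation}\label{green}
\int_\Pi\wt V\,\cL\psi\,d\mu\geq0.
\end{equation}
Indeed, on the other faces of $\Pi$ the function $\wt V$ vanishes and has nonpositive outward derivative. Taking $\psi=\chi\cdot(7+T-r)$ gives $\int_{\Pi\cap\{r\geq6\}}\wt V\,\cL r\,d\mu\leq C$. On the thin slab $\{7\leq r\leq r_A\}$, both $\wt V$ and $W$ are bounded by $C$. So \eqref{drift} gives
\begin{equation}\label{mass}
\int_\Pi\wt V\,d\mu\leq C,\qquad\int_{\Pi\cap\{7\leq r\leq R\}}\wt V\,d\mu=o(1).
\end{equation}

Now consider the gradient lines of $\log(w_+w_-)$ in $\Sigma$. They are $r$-lines outside $\{8\leq r\leq R\}$. Inside this region they are tangent to $e^{-L\tau_+}\nabla\tau_++e^{-L\tau_-}\nabla\tau_-$. They therefore do not depend on $A$, and they satisfy
\begin{equation}\label{flow}
\frac{dx_1}{dt}=\frac{s\,(m'-\theta\cos x_1)}{20+s'\,(m-\theta\sin x_1)},\qquad
\theta=\tanh\Big(\frac{Ls\sin x_1}{20}\Big).
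\end{equation}
The planes $x_1=0,\pi/2,\pi$ are invariant. Let $\Phi(r,x_1)\in[0,\pi]$ be the value of $x_1$ at which the gradient line through a point of $\Pi$ meets $\{r=R\}$.

For $0<x_1<\pi/2$ the right side of \eqref{flow} is nonpositive. For $5\leq t\leq45$ it converges as $L\to\infty$, locally uniformly in $x_1\in(0,\pi/2)$, to
\[
-\tfrac1{20}(\sin x_1+\cos x_1)\leq-\tfrac1{20}.
\]
Since $40/20>\pi/2$, we get $\Phi(7,x_1)\to0$ for each $x_1<\pi/2$. By symmetry, $\Phi(7,x_1)\to\pi$ for each $x_1>\pi/2$. Thus
\begin{equation}\label{focus}
I(L):=\int_0^\pi\sin\Phi(7,x_1)\,dx_1\longrightarrow0\qquad(L\to\infty).
\end{equation}

We apply \eqref{green} to $\psi=\chi\sin\Phi$. The function $\sin\Phi$ is independent of $A$ and constant along the gradient lines of $\log(w_+w_-)$. Hence $|\cL\psi|$ has a bound that depends on $L$ but not on $A$. For $r\geq R$ we have $\psi=\sin x_1$ and $\cL\psi=-f^{-2}\sin x_1$. Using \eqref{mass} and \eqref{near}, and then Green's formula for $V$, we obtain
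\begin{align*}
\int_{\Pi\cap\{r\geq R\}}\wt V f^{-2}\sin x_1\,d\mu
&\leq\int_{\Pi\cap\{r\leq7\}}V\,\cL\psi\,d\mu+o(1)\\
&=\int_{\Pi\cap\{r=7\}}(-\partial_rV)\sin\Phi\;Wf^2+o(1)
\leq C\,I(L)+o(1).
\end{align*}

The function $J=Q\,\wt V\circ S$ solves the fixed equation $\cL J=0$ on $\{3\leq r\leq7\}$, and it is $2\pi N^2$-periodic in both variables. On this slab, \eqref{mass} and the last estimate say that
\[
\int|J|\,d\mu\leq C,\qquad\int|J|\,|\sin(x_2/N)|\,d\mu\leq C\,I(L)+o(1).
\]
By the first bound and interior estimates, the functions $J$ lie in a fixed compact subset of $C^5(D)$. By the second bound and \eqref{focus}, $J$ is as small as we wish in $C^5(D)$ once $L$, and then $A$, are large.
\end{proof}

\subsection{Passing from One Wave to the Next}

\begin{proposition}\label{endprop}
For suitable $L$, $A$ and $\eta\in(0,N^{-2})$, there are a metric $g^\flat=g_Y^\flat+\sum(w_i^\flat)^2dy_i^2$ on $Y\times\R^{n-3}$ and a $g^\flat$-harmonic function $U$ with the following properties. The constants may now depend on $L$, $A$ and $\eta$.
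\begin{enumerate}
\item[(a)] Both $g^\flat$ and $U$ are independent of $y$ and $2\pi$-periodic in $x_1$ and $x_2$. For $r\leq6$ we have $g^\flat=dr^2+f^2(dx_1^2+dx_2^2+|dy|^2)$ and $U=V_0$.
\item[(b)] The curvature operator is at most $-c$, and the curvature and each of its covariant derivatives are bounded. Moreover $|\nabla r|\leq2$ and $\Delta r\geq c$.
\item[(c)] The volume density in the coordinates $(r,x,y)$ is at most $C(QN^2)^{r/T}$. For $k\geq1$ we have $|\nabla^kx_i|,|\nabla^ky_i|\leq C_k/f$.
\item[(d)] With $\sigma=(\eta/Q)^{r/T}$, we have $|U|+|\nabla U|\geq c\sigma$ and $|\nabla^kU|\leq C_k\sigma$ for $k\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $F_i=\wt V_i+\eta P$. Away from the slabs $S^jD$, $j\geq0$, define
\[
U=\begin{cases}
V_0&\text{before }D,\\
F_0&\text{between }D\text{ and }SD,\\
(\eta/Q)^jF_1\circ S^{-j}&\text{between }S^jD\text{ and }S^{j+1}D,\quad j\geq1.
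\end{cases}
\]
Pull back the two pieces adjacent to $S^jD$ by $S^j$, and multiply them by $(Q/\eta)^j$. This gives a pair $(F_-,F_+)$ of solutions on $D$, which is one of the three pairs
\[
(V_0,F_0),\qquad\big(V_1+\eta^{-1}Q\,\wt V_i\circ S,\;F_1\big)\quad(i=0,1).
\]
Interior estimates give $\|P\|_{C^5(D)}\leq C$. By Proposition \ref{cancel}, both members of the pair are therefore within $C(\eta+\delta/\eta)$ of the same function $V_0$ or $V_1$ in $C^5(D)$.

Let $J=F_+-F_-$, and let $\chi_2(r)$ pass from $0$ to $1$ in the interior of $D$. We complete the definition of $U$ by using $F_-+\chi_2J$ on $D$. The function $J$ is a sum of functions that are odd in $x_1$ or in $x_2$. It therefore has mean zero on each torus $\{r\}\times(\R/2\pi N^2\Z)^2$. Let $\Theta$ be the solution of $(\partial_{x_1}^2+\partial_{x_2}^2)\Theta=\partial_rJ$ with mean zero on these tori. Since $W$ depends only on $r$ in $D$,
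\[
\cL(F_-+\chi_2J)=\dv E,\qquad
E=J\nabla\chi_2+\chi_2'\sum_{i=1}^2(\partial_{x_i}\Theta)\,\partial_{x_i},
\]
where the divergence is that of \eqref{model}. The field $E$ is supported in the interior of $D$, has the periods of $J$, and satisfies $\|E\|_{C^2}\leq C(\eta+\delta/\eta)$.

Over $D$, the metric \eqref{model} and the lower bound in Proposition \ref{survive} are independent of $L$ and $A$. Choose $\eta_0<N^{-2}$ small, put $\delta=\eta_0^2$, and fix $L$ and $A$ by Proposition \ref{cancel}. For every $\eta\in[\eta_0/2,\eta_0]$ we then have $\nabla U\neq0$ on each $S^jD$, and Lemma \ref{absorb} applies there. It gives a metric $g^\flat$ for which $U$ is harmonic. If $\eta_0$ is small enough, this metric has negative curvature operator, $|\nabla r|\leq2$ and $\Delta r>0$. It has the stated form because $E$ and $\nabla U$ are tangent to $Y$.

The function $F_0$ is $2\pi$-periodic in both variables, and $F_1$ has periods $2\pi$ in $x_1$ and $2\pi N$ in $x_2$. Thus $F_1\circ S^{-j}$ is $2\pi$-periodic in both variables for $j\geq1$. This proves (a).

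Next we choose $\eta$ so that $U$ and $\nabla U$ have no common zero. This is clear before $D$ and on the slabs $S^jD$, so consider a zero of $F_i$ in the interior of $\Sigma$. If $P=0$ there, then $\sin(Nx_2)=0$ and $\wt V_i=0$. Hence $x_1\in\pi\Z$, and $\partial_{x_1}F_i=\partial_{x_1}\wt V_i\neq0$ by Hopf's lemma. If $P\neq0$, the zero can be critical only if $-\eta$ is a critical value of $\wt V_i/P$. These two quotients do not depend on $\eta$, so Sard's theorem provides a suitable $\eta\in[\eta_0/2,\eta_0]$.

Finally, extend $S$ by dividing $y_1,y_2$ by $M$ and the other $y_i$ by $N$. On $\{r\geq7+T\}$ this map is an isometry of $g^\flat$, and $U\circ S=(\eta/Q)U$. Each region where $r$ is bounded is compact modulo the translations in (a). The uniform estimates in (b), (c) and (d) follow, using $M\geq N$ for (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{endthm}]
By (a), the metric $g^\flat$ and the function $U$ descend to $[3,\infty)\times(\R/2\pi\Z)^{n-1}$. By (b), the quotient is complete, pinched and expanding. By (c) and (d),
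\[
\int|U|\leq C\int_3^\infty(\eta N^2)^{r/T}\,dr<\infty.\qedhere
\]
\end{proof}

\section{Attaching a Dipole: Proof of Theorem \ref{main}}\label{sec:main}

We keep the objects of Proposition \ref{endprop} fixed and introduce one last large parameter $\Lambda$. The constants denoted by $c$, $C$ and $C_j$ in this section do not depend on $\Lambda$.

\subsection{A Simply Connected Manifold}
Let $\HH$ be hyperbolic space of dimension $n-2$, with the metric $g_\HH=dz^2+e^{2z}|dy|^2$. Let $X=\R^2\times\HH$, with polar coordinates $(r,x_1)$ on the first factor.

By \eqref{chord}, there are smooth functions $k_0$ and $k_1$, admissible for $r>1$ and equal to $f$ for $r\geq3$, such that $k_0=\cosh r$ and $k_1=0$ on $[0,1]$, and $k_1=e^{-1/(r-1)}$ for $r$ slightly larger than $1$. Put $k=k_0+(\Lambda-1)k_1$, and on $\Omega=\{r<7\}$ consider
\[
g_\Omega=dr^2+f^2dx_1^2+k^2g_\HH.
\]
For $r\leq1$ this is the hyperbolic metric, so it is smooth at $r=0$.

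Define a metric $g$ on $X$ as follows. For $r\leq6$, put $g=g_\Omega$. For $r\geq3$, take $g^\flat$, set $x_2=\Lambda z$, and replace each $dy_i$ by $\Lambda e^zdy_i$. The two definitions agree on the overlap by Proposition \ref{endprop}(a). For $r\geq3$ we write
\[
\eps=\frac1{\Lambda f(r)}.
\]

\begin{lemma}\label{geometry}
For large $\Lambda$, the manifold $(X,g)$ is a pinched Hadamard manifold with curvature operator at most $-c$, and $|\nabla^j\mathrm{Rm}|\leq C_j(\log\Lambda)^{2j+4}$ for $j\geq0$. On $\{r\geq3\}$ we have $|\nabla r|\leq2$ and $\Delta r\geq c$, the estimates of Proposition \ref{endprop}(d) hold, and $|\nabla^j\Delta U|\leq C_j\eps\sigma$.
\end{lemma}

\begin{proof}
Consider a point with $r\geq3$ and $z=z_0$. After $y$ is rescaled by $\Lambda e^{z_0}$, the metric $g$ differs from $g^\flat$ only by the factor $e^{2(z-z_0)}$ in the $dy_i^2$ terms. By Proposition \ref{endprop}(c), all derivatives of $z=x_2/\Lambda$ of positive order are $O(\eps)$. Also $\Delta_gU=(n-3)\langle\nabla z,\nabla U\rangle$. This gives all the estimates on $\{r\geq3\}$.

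For $1\leq r\leq3$, the eigenvalues of the curvature operator are
\[
-\frac{f''}f,\qquad-\frac{k''}k,\qquad-\frac{f'k'}{fk},\qquad-\frac{1+(k')^2}{k^2}.
\]
They are at most $-c$, because $k_i'\geq ck_i$ and $k_i''\geq ck_i$ on this interval for $i=0,1$. The derivative bounds follow from
\[
|k^{(j)}|\leq C_j(\log\Lambda)^{2j}k.
\]
To verify this inequality, note that $|k_1^{(j)}|\leq C_j(r-1)^{-2j}k_1$. This suffices when $r-1\geq1/(2\log\Lambda)$. For smaller $r>1$ we have $\Lambda\leq k_1^{-1/2}$, and so $\Lambda|k_1^{(j)}|\leq C_j$.

Finally, $r$ is Lipschitz, and on each set where $r$ is bounded $g$ is bi-Lipschitz to the hyperbolic metric. So $g$ is complete.
\end{proof}

\subsection{The Dipole Field in the Tube}
Fix $o\in\{r=0\}$, and let $v$ be the unit vector at $o$ that points in the direction $x_1=\pi/2$ of $\R^2$. Let $G_\Omega$ be the Dirichlet Green function of $(\Omega,g_\Omega)$, and let $u_\Omega$ be its derivative along $v$ in the first variable.

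The function $k$ is bounded on $\Omega$ and has Laplacian at least $c$, so $G_\Omega(o,\cdot)$ is integrable. Local estimates then show that $u_\Omega$ is integrable, and that it and its derivatives are bounded outside any neighborhood of $o$. By the $O(2)$ symmetry,
\[
u_\Omega=\Psi(r,\zeta)\sin x_1,\qquad\zeta\in\HH.
\]
The difference of two Green functions whose poles are mirror images under $x_1\mapsto-x_1$ is nonnegative on the side of the first pole. Hence $\Psi\geq0$. For $0<r<7$ the function $\Psi$ solves
\begin{equation}\label{psi}
\partial_r^2\Psi+\Big(\frac{f'}f+(n-2)\frac{k'}k\Big)\partial_r\Psi-\frac{\Psi}{f^2}+\frac{\Delta_\HH\Psi}{k^2}=0,
\end{equation}
so it is positive there. Put $\rho=\Psi(3,\cdot)$. Since $u_\Omega$ is integrable, local estimates give $\rho\in L^1(\HH)$.

\begin{lemma}\label{slow}
For large $\Lambda$ and all $i,j\geq0$,
\[
|\nabla_\HH^j\rho|\leq C_j\rho,\qquad
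|\partial_r^i\nabla_\HH^j(\Psi-\rho B_0)|\leq C_{i+j}\Lambda^{-2}\rho\quad(3\leq r\leq7).
\]
\end{lemma}

\begin{proof}
For $1/4<r<3/4$, equation \eqref{psi} does not depend on $\Lambda$. Harnack's inequality and interior estimates therefore give
\begin{equation}\label{dominate}
|\Delta_\HH^j\Psi|\leq C_j\Psi
\end{equation}
on $\{r=1/2\}$. The functions $C_j\Psi\pm\Delta_\HH^j\Psi$ are bounded solutions of \eqref{psi} on $[1/2,7]\times\HH$, and they vanish at $r=7$. The zeroth order coefficient is uniformly negative, so the maximum principle applies to bounded solutions. Thus \eqref{dominate} holds for $1/2\leq r\leq7$, with the same constants.

For fixed $r$, the case $j=1$ gives a Harnack inequality for $\Psi(r,\cdot)$ on unit balls of $\HH$. The other cases and elliptic estimates on $\HH$ then give $|\nabla_\HH^j\Psi|\leq C_j\Psi$.

For $3\leq r\leq7$, equation \eqref{psi} reads
\[
\Big(\partial_r^2+(n-1)\frac{f'}f\partial_r-\frac1{f^2}\Big)\Psi=-\frac{\Delta_\HH\Psi}{\Lambda^2f^2}.
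\]
If $\Lambda^2>C_1$, then \eqref{dominate} and the maximum principle in the variable $r$ give $\Psi\leq\rho$. The function $\Psi-\rho B_0$ solves the same inhomogeneous ordinary differential equation and vanishes at $r=3$ and $r=7$. This proves the second estimate for $i\leq2$. Differentiating the equation gives the remaining cases.
\end{proof}

\subsection{Removing the Error}
Let $\chi_3(r)$ equal $1$ near $r=3$ and $0$ for $r\geq4$. Define $u_0=u_\Omega$ for $r\leq3$, and
\[
u_0=\rho U+\chi_3\,(\Psi-\rho B_0)\sin x_1\qquad(r\geq3).
\]
This function is smooth on $X\setminus\{o\}$, and there $e=\Delta u_0$ is supported in $\{r>3\}$. Use the rescaled coordinates from the proof of Lemma \ref{geometry}. Lemma \ref{slow} and Proposition \ref{endprop}(c) then give $|\nabla^j\rho|\leq C_j\eps\rho$ on $\{r\geq3\}$ for $j\geq1$. Hence, for large $\Lambda$,
\begin{equation}\label{error}
|u_0|+|\nabla u_0|\geq c\rho\sigma,\qquad|\nabla^ju_0|\leq C_j\rho\sigma,\qquad|\nabla^je|\leq C_j\eps\rho\sigma
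\end{equation}
on $\{r\geq3\}$.

We first turn the error into a potential. Put
\[
a=-\frac{e}{2(u_0^2+|\nabla u_0|^2)},\qquad u=u_0+au_0^2,
\]
with $a=0$ for $r\leq3$. Since $e+2a|\nabla u_0|^2=-2au_0^2$, we have $\Delta u=qu$ away from $o$, where
\[
q=\frac{-2au_0+2ae+4\langle\nabla a,\nabla u_0\rangle+u_0\Delta a}{1+au_0}.
\]
By \eqref{error}, $|au_0|\leq C\eps$. The function $q$ is smooth, is supported in $\{r>3\}$, and satisfies $|\nabla^jq|\leq C_j\eps$. Since $u=u_\Omega$ near $o$,
\begin{equation}\label{dipole}
-\int_Xu\,(\Delta-q)\psi=d\psi(v)\qquad\text{for all }\psi\in C_c^\infty(X).
\end{equation}
Moreover $u\in L^1(X)$, because by Proposition \ref{endprop}(c),
\[
\int_{r\geq3}|u|\leq C\Lambda^{n-2}\int_\HH\rho\;\int_3^\infty(\eta N^2)^{r/T}dr<\infty.
\]

\begin{lemma}\label{factor}
For large $\Lambda$ there is a solution of $\Delta\gamma=q\gamma$ on $X$ with $\|\gamma-1\|_{C^2}\leq C\Lambda^{-1}(\log\Lambda)^4$. Each derivative of $\gamma$ is bounded.
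\end{lemma}

\begin{proof}
Put $\beta=\min(1,e^{-\kappa(r-3)})$, where $\kappa>0$ is small and independent of $\Lambda$. The function $f$ grows exponentially, so Lemma \ref{geometry} gives $-\Delta\beta\geq c\beta\geq c/f$ for $r>3$. The corner at $r=3$ contributes a positive measure to $-\Delta\beta$. Thus $-\Delta\beta\geq c\Lambda|q|$ on $X$ in the sense of distributions.

Let $\mathsf G$ be the Green operator of $X$. It follows that $\mathsf G|q|\leq C/\Lambda$. For large $\Lambda$, the map $\gamma\mapsto1-\mathsf G(q\gamma)$ is therefore a contraction of $L^\infty(X)$. Its fixed point solves the equation and satisfies $|\gamma-1|\leq C/\Lambda$. By Lemma \ref{geometry}, the geometry of $X$ is uniformly bounded at the scale $(\log\Lambda)^{-2}$. Interior estimates at that scale give the bounds on the derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\hat g=\gamma^{4/(n-2)}g$. By Lemmas \ref{geometry} and \ref{factor}, we can fix $\Lambda$ so large that $X_1=(X,\hat g)$ has uniformly negative curvature operator. It is a pinched Hadamard manifold, and every covariant derivative of its curvature is bounded.

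The function $\hat u=u/\gamma$ is integrable. By \eqref{liouville} and \eqref{dipole}, the distribution $-\Delta_{\hat g}\hat u$ is $\psi\mapsto d(\gamma\psi)(v)$. Lemma \ref{integrable} gives
\[
\gamma(o)\,dH(v)+H(o)\,d\gamma(v)=0
\]
for every bounded or positive $\hat g$-harmonic function $H$. Taking $H=1$ shows that $d\gamma(v)=0$. Hence $dH(v)=0$ for all such $H$, which proves (a).

For (b) we work in $X_1$, with Green function $G$. Let $G_v$ be the derivative of $G$ along $v$ in the first variable. After dividing $\hat u$ by $\gamma(o)$, we may assume that $\hat u-G_v$ is smooth at $o$. In normal coordinates $\xi$ at $o$, the function $\hat u$ and its gradient are then asymptotic to a nonzero multiple of the Euclidean dipole $\langle\xi,v\rangle|\xi|^{-n}$ and its gradient. The Euclidean dipole has no critical points. So we can fix a small closed annulus $\mathcal A$ around $o$ on which $\nabla\hat u\neq0$.

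For small $h>0$, let $p_1=\exp_o(hv)$ and $p_2=\exp_o(-hv)$, and put
\[
J_h=\frac{G(p_1,\cdot)-G(p_2,\cdot)}{2h}-G_v.
\]
This function is harmonic near $\mathcal A$, and it tends to zero in $C^\infty(\mathcal A)$ as $h\to0$. Its flux through the inner boundary of $\mathcal A$ is zero. Let $\chi_4$ equal $1$ on the ball enclosed by $\mathcal A$ and pass to $0$ in the interior of $\mathcal A$. Set $u_h=\hat u+\chi_4J_h$.

On $\mathcal A$, the function $\Delta_{\hat g}u_h$ has integral zero, is supported in a fixed compact subset of the interior, and tends to zero in $C^\infty$. Since $\mathcal A$ is connected, the Poincar\'e lemma with compact supports gives $\Delta_{\hat g}u_h=\dv E_h$ there, with $E_h$ supported in the interior of $\mathcal A$ and $E_h\to0$ in $C^2$. For small $h$, Lemma \ref{absorb} gives a metric $g'$ that equals $\hat g$ off $\mathcal A$, still has uniformly negative curvature operator, and satisfies
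\[
-\Delta_{g'}u_h=\frac{\delta_{p_1}-\delta_{p_2}}{2h}.
\]
The function $u_h$ is integrable, so Lemma \ref{integrable} proves (b) for $X_2=(X,g')$.
\end{proof}

\end{document}
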